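# Pinching of extrinsically homogeneous submanifolds without curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quast proved that a closed submanifold of $\mathbb R^m$ with an almost canonical connection admits an extrinsically homogeneous immersion. His pinching constant depends on a bound for the second fundamental form and the connection. We remove this bound, so that collapse is allowed. We also show that the given immersion is $C^1$-close to a homogeneous one, at the optimal linear rate. For submanifolds with almost parallel second fundamental form, the constants are moreover independent of the codimension.

## 1. Results

Let $f:M^n\to\mathbb R^m$ be a smooth immersion of a closed connected manifold, $n\ge1$. Give $M$ the induced metric. Let $R$ be its diameter and $\alpha$ the second fundamental form. We call $f$ *homogeneous* if it is a finite covering of an orbit of a compact connected group of Euclidean isometries. We call it *symmetric* if that orbit is also invariant under the reflections in its affine normal spaces.

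For a connection $\tilde\nabla$ on $M\times\mathbb R^m=TM\oplus\nu M$, put $\tilde\Gamma=d-\tilde\nabla$ and $\tilde\alpha(X,Y)=(\tilde\nabla_XY)^\perp$. Let $g_0$ be the Euclidean bundle metric. In $\tilde\nabla\tilde\Gamma$, the $TM$-argument is differentiated with $(\tilde\nabla_XY)^\top$. Using supremum norms, define the scale-invariant defect
$$\mathcal D(f,\tilde\nabla)=R\,\|\tilde\nabla g_0\|+R\,\|\tilde\alpha\|+R^2\,\|\tilde\nabla\tilde\Gamma\|.$$

**Previous results.** By Olmos [O] and Eschenburg [E], homogeneity is equivalent to the existence of a connection with $\mathcal D=0$. By Ferus [F] and Strübing [S], symmetry is equivalent to $\nabla\alpha=0$.

Following Katsuda's intrinsic work [Ka], Quast [Q2, Q3] proved the following. Suppose that $R\le d_0$ and $\|\alpha\|,\|\tilde\Gamma\|\le\Lambda$, and that the three tensors in $\mathcal D$ are smaller than some $\varepsilon(\Lambda,d_0,n,m)>0$. Then $M$ admits a homogeneous immersion into $\mathbb R^m$. The analogue for symmetric immersions is in [Q1]. The bound $\Lambda$ excludes collapse and allows passage to a limit submanifold. I know of no stronger results.

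**Theorem A.** *For every $m$ there are $\varepsilon_m,C_m>0$ with the following property. If $0<\varepsilon\le\varepsilon_m$ and $\mathcal D(f,\tilde\nabla)\le\varepsilon$, then there is a homogeneous immersion $f_0:M\to\mathbb R^m$ with*
$$R^{-1}\|f-f_0\|+\|df-df_0\|\le C_m\varepsilon .$$

**Theorem B.** *For every $n$ there are $\varepsilon'_n,C'_n>0$ with the following property, in every codimension. If $0<\varepsilon\le\varepsilon'_n$ and $R^2\|\nabla\alpha\|\le\varepsilon$, then there is a symmetric immersion $f_0:M\to\mathbb R^m$ with*
$$R^{-1}\|f-f_0\|+\|df-df_0\|\le C'_n\varepsilon .$$

Theorem A contains Quast's theorem with both hypotheses involving $\Lambda$ deleted. The linear estimate is also new, as is the independence of $m$ in Theorem B. The classes considered contain collapsing families with unbounded $\alpha$, such as $S^1(1)\times S^1(r)\subset\mathbb R^4$ with $r\to0$. Our constants are not effective.

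**Sharpness.** The normalisation by $R$ cannot be omitted, since dilating any immersion makes $\nabla\alpha$ small.

The linear rate is optimal in both theorems, even in $C^0$. The ellipsoid with semi-axes $1+t,1,\dots,1$, with the connection $\nabla\oplus\nabla^\perp$, has defect $O(t)$. A compact orbit within Hausdorff distance $\eta\le1$ of it lies on a sphere of bounded radius, with some centre $c$. Average $|x-c|^2$ over the two ends of the long axis, and then over the ends of a short axis. This gives $(1+t)^2+|c|^2=1+|c|^2+O(\eta)$, so $t=O(\eta)$.

**Method.** We take limits of parallel transports and never of manifolds. This produces a compact group $G$. All the small scales of $M$ are recorded in an almost parallel field of inner products. We project this field onto a $G$-orbit and then correct it so that it lies in an orbit of a subgroup of the right dimension.

The use of developments goes back to [S, E]. Lemma 2 adapts McShane's extension formula [M]. Lemma 5 uses the averaging iteration of Grove–Karcher–Ruh [GKR] and Kazhdan [Kz].

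## 2. Reformulation

From now on, objects depend on a suppressed index $i\in\mathbb N$ unless they are called *fixed*. Limits are taken along a free ultrafilter, and assertions are made for a set of indices in it. Thus bounded sequences in finite-dimensional spaces converge, and a nonnegative sequence that is not $o(\delta)$ is at least $c\delta$. The letters $c,C$ denote fixed positive constants. Estimates are uniform over $M$ and over paths of bounded length.

Fix $n,m$, and let $0<\delta\to0$. A *system* consists of:

- a closed connected Riemannian $n$-manifold $(M,g_M)$ of diameter $1$, with a base point $p$ and a connection $\nabla$ on $TM$;
- a map $f:M\to\mathbb R^m$ and an $\mathbb R^m$-valued 1-form $\theta$;
- two $\mathfrak{so}(m)$-valued 1-forms $\omega,\Gamma$.

With $D=d-\omega$, coupled to $\nabla$, we require
$$\nabla g_M,\quad \Gamma-\omega,\quad \theta-df,\quad D\Gamma,\quad D\theta\ =\ o(\delta),\qquad |\theta(X)|=(1+o(1))|X|.$$
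**No bound on $\Gamma$ is assumed.** Put $A=\Gamma_p$. Let $s\in O(m)$ be the reflection with $(-1)$-eigenspace $\theta(T_pM)$. The system is *symmetric* if $sAs=-A$.

**Proposition 1.** *For every system there is a homogeneous immersion $f_0$ with $f_0-f=o(\delta)$ and $df_0-df=o(\delta)$. If the system is symmetric, $f_0$ can be chosen symmetric.*

*Proposition 1 implies Theorem A.* If Theorem A fails, there are examples with $R=1$ and $\mathcal D\le\varepsilon_i\le i^{-2}$ that are not within $\delta_i=i\varepsilon_i$ of a homogeneous immersion. We may assume $n$ is fixed.

Write $\tilde\Gamma=\omega+S$ with $\omega$ skew and $S$ symmetric. Then $S=o(\delta)$, because $\tilde\nabla g_0=o(\delta)$. Put $\Gamma=\omega$, $\theta=df$ and $\nabla=\tilde\nabla^\top$. Then $D\theta=\tilde\alpha+S\theta=o(\delta)$, and hence $\nabla g_M=o(\delta)$. The skew part of $(\tilde\nabla_X\tilde\Gamma)_Y$ is $(D_X\Gamma)_Y-[S_X,S_Y]$, so $D\Gamma=o(\delta)$. We obtain a system that contradicts Proposition 1. ∎

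### Developments

Let $\gamma$ be a path of length $O(1)$ from $p$ to $q$. Let $U=U_\gamma\in SO(m)$ and $\lambda:T_pM\to T_qM$ be parallel transport for $D$ and $\nabla$. Integrating the hypotheses gives $|\lambda u|=(1+o(\delta))|u|$ and
$$U^{-1}\Gamma_{\lambda u}U=A_u+o(\delta)|u|,\qquad U^{-1}\theta(\lambda u)=\theta(u)+o(\delta)|u|.\tag{1}$$

A *control* is a piecewise smooth function $v$ from a compact interval to $T_pM$. Its length is $\ell(v)=\int|v|$. The control of $\gamma$ is $v(t)=\lambda(t)^{-1}\dot\gamma(t)$. Every control of length $O(1)$ comes from a path, since $M$ is compact and $\lambda$ remains almost isometric.

Let $E_v(t)$ solve $\dot E=EA_{v(t)}$ with $E(0)=1$, and write $E_v$ for its final value. By (1), $U^{-1}\dot U=A_{v(t)}+o(\delta)|v(t)|$. Since $U$ and $E$ are orthogonal, the derivative of $UE^{-1}$ is $o(\delta)|v(t)|$, however large $A$ is. Hence
$$U_\gamma=E_v+o(\delta),\qquad f(q)=f(p)+\int E_v(t)\,\theta(v(t))\,dt+o(\delta).\tag{2}$$

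## 3. From displacements to derivatives

**Lemma 2.** *Let $u\mapsto\hat A_u$ be a linear map from $T_pM$ to the Lie algebra of isometries of a Euclidean space $W$ of dimension $N$. Define isometries $\hat E_v$ by $\hat E^{-1}\dot{\hat E}=\hat A_{v(t)}$. Suppose $|\hat E_vw-w|\le\eta$ whenever $\ell(v)\le1$. Then there is $w'\in W$ with*
$$|w'-w|\le\sqrt N\eta,\qquad |\hat A_uw'|\le\sqrt N\eta\,|u|.$$

*Proof.* Take $w$ as origin and write $\hat E_vz=E_vz+\tau_v$. Subdividing $v$ gives $|\tau_v|\le\eta(1+\ell(v))$. Define $F:O(W)\to W$ in orthonormal coordinates by
$$F_j(k)=\inf_v\{(k\tau_v)_j+\eta\,\ell(v)\}\in[-\eta,0].$$
Each $F_j$ is upper semicontinuous, hence measurable. Concatenating with $v$ and with its reverse gives
$$|F(kE_v)+k\tau_v-F(k)|\le\sqrt N\eta\,\ell(v).$$
Multiply by $k^{-1}$ and integrate against Haar probability measure. For $w'=\int k^{-1}F(k)\,dk$ we obtain $|E_vw'+\tau_v-w'|\le\sqrt N\eta\,\ell(v)$. Now differentiate along constant controls. ∎

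In the next two lemmas, $W$ is a fixed orthogonal representation of $O(m)$.

**Lemma 3.** *Let $w:M\to W$ and a $W$-valued 1-form $\chi$ be $O(1)$, with $dw-\chi=o(\delta)$ and $D\chi=o(\delta)$. Suppose $w(q)=U_\gamma w(p)+o(\delta)$ for all paths $\gamma$ of length at most $2$ from $p$ to any $q$. Then there is a smooth $\bar w:M\to W$ with*
$$\bar w-w,\quad \Gamma\bar w-\chi,\quad D\bar w,\quad \Gamma D\bar w\ =\ o(\delta).$$
*In particular $d\bar w=\chi+o(\delta)$.*

*Proof.* Put $\hat A_uz=A_uz-\chi(u)$. As in (2), for $\ell(v)\le1$,
$$\hat E_vw(p)=U_\gamma w(p)-(w(q)-w(p))+o(\delta)=w(p)+o(\delta).$$
Lemma 2 gives $w'=w(p)+o(\delta)$ with $Aw'=\chi_p+o(\delta)$.

Regard $\Gamma_q$ as a map $W\to T_q^*M\otimes W$. Let $\bar w(q)$ minimise
$$z\longmapsto|z-w(q)|^2+|\Gamma_qz-\chi_q|^2 .$$
Testing with $z=U_\gamma w'$ proves the first two estimates.

The minimiser satisfies $\bar w-w+\Gamma^*(\Gamma\bar w-\chi)=0$. Differentiating along a unit vector $X$ gives
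$$(1+\Gamma^*\Gamma)D_X\bar w=D_Xw-(D_X\Gamma^*)(\Gamma\bar w-\chi)-\Gamma^*\big((D_X\Gamma)\bar w-D_X\chi\big).$$
Here $D_X\Gamma^*=o(\delta)+\Gamma^*\circ o(\delta)$, where the second term comes from $\nabla g_M$. Also
$$D_Xw=(\chi(X)-\Gamma_X\bar w)+\Gamma_X(\bar w-w)+o(\delta),\qquad \Gamma_Xz=-\Gamma^*(X^\flat\otimes z).$$
So $(1+\Gamma^*\Gamma)D_X\bar w=a+\Gamma^*a'$ with $a,a'=o(\delta)$. Pairing with $D_X\bar w$ yields
$$|D_X\bar w|^2+|\Gamma D_X\bar w|^2\le|a|\,|D_X\bar w|+|a'|\,|\Gamma D_X\bar w|.$$
This proves the other two estimates. ∎

A subalgebra written as a superscript denotes orthogonal projection onto it.

**Lemma 4.** *Let $w\in W$ be fixed, with stabiliser algebra $\mathfrak n\subset\mathfrak{so}(m)$. Suppose $U_\gamma w=w+o(\delta)$ for paths of length at most $2$ from $p$. Then there is $k:M\to SO(m)$ with $k-1=o(\delta)$ and $dk=o(\delta)$, such that replacing $\theta,\omega,\Gamma$ by*
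$$k\theta,\qquad (k\omega k^{-1}+dk\,k^{-1})^{\mathfrak n},\qquad (k\Gamma k^{-1})^{\mathfrak n}$$
*gives a system. The transports $U_\gamma$ change by $o(\delta)$.*

*If the old system is symmetric and $sw=w+o(\delta)$, the new one can be taken symmetric, with its reflection fixing $w$.*

*Proof.* Apply Lemma 3 to the constant $w$, with $\chi=0$. Put $z=\pi(\bar w)$, where $\pi$ is the nearest-point projection onto the fixed orbit $O(m)w$. Equivariance of $\pi$ gives $\Gamma z=d\pi(\Gamma\bar w)$, $Dz=d\pi(D\bar w)$ and
$$\Gamma_YD_Xz=d\pi(\Gamma_YD_X\bar w)+d^2\pi(\Gamma_Y\bar w,D_X\bar w).$$
Thus $z-w$, $\Gamma z$, $Dz$, $\Gamma Dz$ and $dz$ are all $o(\delta)$. A local section of the orbit map gives $k$ with $kz=w$ and $k-1,\ dk=o(\delta)$.

Make the gauge transformation by $k$, without yet projecting. The result is a system in which $\Gamma w$, $\omega w$ and $\Gamma_Y\omega_Xw$ are $o(\delta)$. The map $Z\mapsto Zw$ is injective on $\mathfrak n^\perp$. Hence $e=\omega-\omega^{\mathfrak n}$ and $\Gamma-\Gamma^{\mathfrak n}$ are $o(\delta)$.

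Furthermore $[\Gamma_Y^{\mathfrak n},e_X]\in\mathfrak n^\perp$, and
$$[\Gamma^{\mathfrak n}_Y,e_X]w=\Gamma^{\mathfrak n}_Y\omega_Xw=o(\delta).$$
So $[\Gamma,e]=o(\delta)$. Therefore $\Gamma$ has derivative $o(\delta)$ for the connection $d-\omega^{\mathfrak n}=D+e$. This connection commutes with the projection onto $\mathfrak n$, so the same holds for $\Gamma^{\mathfrak n}$. The other conditions are immediate.

In the symmetric case, apply Lemma 3 to the constant $(w+sw)/2$ instead. The function minimised at $p$ is then $s$-invariant, so $s$ fixes $z(p)$. The new reflection $k(p)sk(p)^{-1}$ fixes $w$, so it preserves $\mathfrak n$ and anticommutes with the new $A$. ∎

## 4. Orbits of inner products

Let $V$ be a fixed Euclidean space and $\mathcal P=GL(V)/O(V)$ the space of inner products on $V$. It is a symmetric space of nonpositive curvature. For $b\in\mathcal P$ and $X\in\operatorname{End}V$, let $X^a$ and $X^s$ be the $b$-skew and $b$-symmetric parts of $X$. Let $|\cdot|_b$ be the Hilbert–Schmidt norm defined by $b$. Normalise the metric of $\mathcal P$ so that $|X\cdot b|=|X^s|_b$.

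For $0<r\le1$ put
$$\|X\|_{b,r}^2=|X^a|_b^2+r^{-2}|X^s|_b^2 .$$
With $C$ independent of $b,b_1,r$, we have
$$\|[X,Y]\|_{b,r}\le C\|X\|_{b,r}\|Y\|_{b,r},\qquad \|X\|_{b_1,r}\le e^{C\operatorname{dist}(b,b_1)/r}\|X\|_{b,r}.\tag{3}$$
The first inequality follows by separating skew and symmetric parts. The second follows from the first and from $\|X\|_{gb,r}=\|\operatorname{Ad}_g^{-1}X\|_{b,r}$, taking $g=\exp S$ with $S$ $b$-symmetric. By (3), Campbell–Hausdorff estimates hold uniformly in these norms.

If $X\in\mathfrak{so}(V)$, computing $\operatorname{tr}X^2$ gives $|X^a|_b^2=|X|^2+|X^s|_b^2$. Thus, with uniform constants,
$$\|X\|_{b,r}\asymp|X|+r^{-1}|X\cdot b|.\tag{4}$$

**Lemma 5.** *Let $K\subset O(V)$ be a fixed compact group, and let $b\in\mathcal P$ and $r\in(0,1]$ be arbitrary sequences. Then*
$$H=\{\lim k:\ k\in K,\ \operatorname{dist}(kb,b)=o(r)\}$$
*is a closed subgroup. There is $b'$ with $\operatorname{dist}(b,b')=\operatorname{dist}(b,Kb')=o(r)$ whose stabiliser is $H'=k_0Hk_0^{-1}$, where $k_0\to1$ in $K$. Moreover:*

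1. *If $k\in K$ and $\operatorname{dist}(kb,b)=o(r)$, then $k=\exp(X)h$ with $h\in H'$, $X\in\mathfrak k$ and $\|X\|_{b,r}=o(1)$.*
2. *If $X\in\mathfrak k$ and $X\perp\mathfrak h'$, then $\|X\|_{b,r}\le Cr^{-1}|X\cdot b'|$.*
3. *On any tube of radius $o(r)$ about $Kb'$, the nearest-point projection is well defined, smooth and equivariant, with derivative of norm at most $2$.*

*Proof.* Write $\|\cdot\|=\|\cdot\|_{b,r}$. We first observe that, for $k\in K$,
$$k\to1\ \text{ and }\ \operatorname{dist}(kb,b)=o(r)\quad\Longrightarrow\quad\|\log k\|=o(1).\tag{5}$$
Indeed, in a $b$-orthonormal basis, $k$ is within $o(r)$ of an orthogonal matrix $k_1$. The eigenvalues of $k$ tend to $1$, so $k_1\to1$. Therefore $\log k=\log k_1+o(r)$ in this basis, and $\log k_1$ is skew and $o(1)$.

*Construction of $b'$.* Clearly $H$ is a group. The functions
$$k\longmapsto\min_{k'\in K}\big(|k-k'|+r^{-1}\operatorname{dist}(k'b,b)\big)$$
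are uniformly bounded and 1-Lipschitz, so they converge uniformly. The zero set of their limit is $H$, which is therefore closed. Using minimisers at the points of finite nets, we get Borel maps $\varphi:H\to K$ with $\varphi(h)\to h$ and $\operatorname{dist}(\varphi(h)b,b)=o(r)$, uniformly in $h$.

By (5) we can write $\varphi(gh)=e^{c(g,h)}\varphi(g)\varphi(h)$ with $\eta=\sup\|c\|=o(1)$. By (3), $\operatorname{Ad}\varphi(g)$ has norm $1+o(1)$. Associativity gives
$$c(gh,k)+c(g,h)=c(g,hk)+\operatorname{Ad}_{\varphi(g)}c(h,k)+O(\eta^2).$$
Integrate over $k\in H$ and put $a(g)=\int_H c(g,k)\,dk$. Then
$$a(gh)+c(g,h)=a(g)+\operatorname{Ad}_{\varphi(g)}a(h)+O(\eta^2).$$
So replacing $\varphi(g)$ by $e^{a(g)}\varphi(g)$ replaces $\eta$ by $O(\eta^2)$.

Iterate this for each $i$. The corrections have total norm $O(\eta)$, so the adjoint operators stay bounded. The iteration converges to a Borel, hence continuous, homomorphism $\bar\varphi:H\to K$. It tends uniformly to the inclusion, and its image moves $b$ by $o(r)$.

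The group $H$ acts isometrically on $K$ by $k\mapsto\bar\varphi(h)kh^{-1}$, and the orbit of $1$ has diameter $o(1)$. Its circumcentre $k_0$ is fixed by this action, so $\bar\varphi(h)=k_0hk_0^{-1}$. Put $H'=\bar\varphi(H)$, and let $b'$ be the circumcentre of $H'b$ in $\mathcal P$. Then $H'$ fixes $b'$ and $\operatorname{dist}(b,b')=o(r)$.

A point of $Kb'$ nearest to $b$ has the form $kb'$ with $\lim k\in H$. Multiplying $k$ on the right by an element of $H'$, we may assume $k\to1$. Replace $b'$ by $kb'$ and $k_0$ by $kk_0$. By (3), the norms at $b$ and $b'$ agree up to a factor $1+o(1)$.

*Proof of 1.* Since $\lim k\in H$, we can write $k=\exp(X)h$ with $h\in H'$, $X\perp\mathfrak h'$ and $X\to0$. Apply (5) to $\exp X$.

*Proof of 2.* By (4), a failure would give $X\perp\mathfrak h'$ with $|X|=1$ and $|X\cdot b'|=o(r)$. Then $\exp(t\lim X)\in H$ for all $t$, although $\lim X$ is a unit vector orthogonal to $\mathfrak h$.

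If $k$ fixes $b'$, write $k=\exp(X)h$ as in the proof of 1. In a $b'$-orthonormal basis, $X$ is the small logarithm of an orthogonal matrix, so $X\cdot b'=0$. By 2, $X=0$. Thus the stabiliser is exactly $H'$.

*Proof of 3.* At $b'$, the second fundamental form of the orbit in the direction $X\cdot b'$ has norm at most $|[X^a,X^s]|_{b'}$. By 2, the second fundamental form is therefore $O(1/r)$. By 1, points of the orbit at distance $o(r)$ are joined in the orbit by a geodesic of length $o(r)$.

Let $x$ be within $o(r)$ of the orbit. On $\mathcal P$, the function $\frac12\operatorname{dist}(x,\cdot)^2$ has Hessian at least $1$. Its restriction to the orbit therefore has Hessian at least $1-o(1)$ at points within $o(r)$ of $x$. So the nearest point is unique and nondegenerate. The mixed second derivative of $\frac12\operatorname{dist}^2$ has norm at most $1$ in nonpositive curvature. The implicit function theorem completes the proof. ∎

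## 5. Proof of Proposition 1: homogeneity

We may apply a Euclidean motion to the data for each $i$.

### Step 1. Choice of origin

Let $\gamma$ be a path of bounded length from $p$ to $q$, and consider the isometry $z\mapsto f(q)+U_\gamma(z-f(p))$. By (2), it sends $f(M)$ to a set at Hausdorff distance $o(\delta)$ from $f(M)$. To see this, compare the endpoint of a control $v$ with the endpoint of the control of $\gamma$ followed by $v$. As $v$ ranges over controls of length at most $2$, both endpoints range over all of $M$.

The Steiner point of a compact convex set with support function $h$ is $m\int_{S^{m-1}}h(u)u\,du$, with normalised measure. It lies in the set, is equivariant under isometries, and is Lipschitz in the Hausdorff distance. Take the Steiner point of the convex hull of $f(M)$ as origin. Then $f=O(1)$ and
$$f(q)=U_\gamma f(p)+o(\delta).\tag{6}$$

### Step 2. The limit group and its normaliser

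Let $\mathcal B_L$ be the set of sequences $E_v$ with $\ell(v)\le L$, and let $\mathcal B=\bigcup_L\mathcal B_L$. This is a group generated by $\mathcal B_1$. Let $\mathcal H$ be the group of sequences $U_\gamma$, where $\gamma$ is a loop at $p$ of bounded length. By (1) and (2), up to errors $o(\delta)$,
$$\mathcal H\subset\mathcal B\subset\mathcal B_2\mathcal H,\qquad h\mathcal B_1h^{-1}\subset\mathcal B_2\quad(h\in\mathcal H).\tag{7}$$
For the second inclusion, close a path by a minimal geodesic. For the third, use $hA_uh^{-1}=A_{\lambda u}+o(\delta)|u|$.

Let $G\subset SO(m)$ be the closure of $\lim\mathcal B$. It is a fixed compact group. It is connected, because each $\lim\mathcal B_L$ is a Hausdorff limit of connected sets containing $1$.

Let $w\in W=\operatorname{End}(\mathfrak{so}(m))$ be the orthogonal projection onto $\mathfrak g$. Its stabiliser is the normaliser of $G$, whose identity component we call $N$. The tangent space $T=T_w(SO(m)w)\cong\mathfrak n^\perp$ has no nonzero $G$-fixed vector, since the centraliser of $G$ normalises $G$. In particular, $w$ is an isolated $G$-fixed point of its orbit.

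Put $\rho(z)=\sup_{\ell(v)\le1}|E_vz-z|$. Minimise $\rho$ over a fixed compact neighbourhood of $w$ in the orbit that contains no other $G$-fixed point. Since $\rho(w)\to0$, the minimisers tend to $w$. After rotating the data by elements tending to $1$, which does not change $G$, we may assume that $w$ itself minimises $\rho$ on a fixed neighbourhood.

**Claim.** $\rho(w)=o(\delta)$.

Suppose instead that $\rho_0=\rho(w)\ge c\delta$. Since $\rho_0\to0$, the formula
$$u*z=(\lim u)z+\lim\frac{uw-w}{\rho_0}$$
defines an affine isometric action on $T$ of the group of sequences $u$ with $uw-w=O(\rho_0)$. This group contains $\mathcal B$ and $\mathcal H$. Errors $o(\delta)$ do not affect the action.

The function $\Delta(z)=\sup_{u\in\mathcal B_1}|u*z-z|$ is proper, because $T$ has no nonzero $G$-fixed vector. By (7), $\Delta(h*0)\le2$ for all $h\in\mathcal H$. So $\mathcal H*0$ is bounded, and by (7) again $\mathcal B*0$ is bounded. Its circumcentre $z$ is fixed by $\mathcal B$. A point $w'=w+\rho_0z+o(\rho_0)$ of the orbit then satisfies $\rho(w')=o(\rho_0)$. This contradicts minimality and proves the claim.

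By Lemma 4, **we may now assume that $\omega$ and $\Gamma$ take values in $\mathfrak n$.** Neither $G$ nor (6) is affected. There is an orthogonal splitting into ideals
$$\mathfrak n=\mathfrak g\oplus\mathfrak c=[\mathfrak g,\mathfrak g]\oplus\mathfrak z\oplus\mathfrak c,$$
where $\mathfrak z$ is the centre of $\mathfrak g$. The images of $\exp A_u$ in $N/G$ tend to $1$ uniformly for $|u|\le1$. Hence $A^{\mathfrak c}=o(1)$, and (1) gives $\Gamma^{\mathfrak c}=o(1)$ on all of $M$.

### Step 3. A field of inner products

By (6), Lemma 3 applies to $f$ and $\theta$. It gives $y:M\to\mathbb R^m$ with
$$y-f,\quad dy-df,\quad \Gamma y-\theta,\quad Dy,\quad \Gamma Dy\ =\ o(\delta).\tag{8}$$
For $z\in\mathbb R^m$ put $|z|_q^2=|z|^2+|\Gamma_q^{\mathfrak g}z|^2$. Then $|y(q)|_q=O(1)$ and $|Dy|_q=o(\delta)$.

Let the normaliser of $G$ act on $V=\mathbb R^m\oplus\mathbb R\oplus\mathfrak g$ by the standard, trivial and adjoint representations. Define $b:M\to\mathcal P$ by the quadratic forms
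$$b_q(z,t,Y)=|z-ty(q)|_q^2+t^2+|Y|^2+\sup_{X\in T_qM,\ |X|\le1}\langle\Gamma^{\mathfrak g}_X,Y\rangle^2 .$$
Differentiate this along a $D$-parallel section $(z,t,Y)$ over a unit-speed curve. Since $D\Gamma^{\mathfrak g}$, $\nabla g_M$ and $|Dy|_q$ are $o(\delta)$, the derivative is at most $o(\delta)\,b_q(z,t,Y)$ in absolute value. Thus, in the metric of $\mathcal P$,
$$Db:=db-\omega\cdot b=o(\delta),\qquad\text{and hence}\qquad\operatorname{dist}(b_q,U_\gamma b_p)=o(\delta).\tag{9}$$

An element $Z\in\mathfrak z\oplus\mathfrak c$ commutes with $\Gamma^{\mathfrak g}$ and acts on $V$ by $(z,t,Y)\mapsto(Zz,0,0)$. Since $|y|_q=O(1)$, its $b_q$-operator norm is at most $C|Z|$. Therefore
$$\|Z\|_{b_q,r}\le C|Z|/r\qquad(Z\in\mathfrak z\oplus\mathfrak c).\tag{10}$$

For $\beta\in\mathcal P$, let $\operatorname{ct}(\beta)\in\mathbb R^m$ minimise $z\mapsto\beta(z,1,0)$. The map $\operatorname{ct}$ is smooth and equivariant, and $\operatorname{ct}(b_q)=y(q)$. On the unit ball about $b_q$ it is $C$-Lipschitz into $(\mathbb R^m,|\cdot|_q)$. Indeed, in $b_q$-orthonormal coordinates adapted to the splitting $(z-ty(q),t,Y)$, the map $\operatorname{ct}-y(q)$ is one fixed smooth map.

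### Step 4. Reduction to $G$

Let $[\,\cdot\,]_r$ be the quotient norm of $\|\cdot\|_{b_p,r}$ on $\mathfrak n/\mathfrak g$. It inherits the bracket estimate (3). Put $a(r)=\sup_{|u|\le1}[A_u]_r$.

**Claim.** $a(\delta)=o(1)$.

Suppose not. By (10), $a(1)=o(1)$. By continuity, for every sufficiently small fixed $\kappa>0$ there is $r\in[\delta,1]$ with $a(r)=\kappa$. Choose a unit vector $u$ with $[A_u]_r=\kappa$.

Follow the constant control $u$ for time $3$, and return to $p$ along a minimal geodesic. The control $v$ of this loop satisfies $\int v=3u+u'$ with $|u'|\le1+o(1)$. Let $h\in N$ be its holonomy, and let bars denote images modulo $G$. By (1) and (10), along the loop,
$$\bar U^{-1}\dot{\bar U}=\bar A_{v(t)}+o(1)|v(t)|\quad\text{in the norm }[\,\cdot\,]_r.$$
The continuous Campbell–Hausdorff formula gives $\bar h=\exp Z$ with
$$Z=3\bar A_u+\bar A_{u'}+O(\kappa^2)+o(1).$$
The constant in $O(\kappa^2)$ is independent of $\kappa$. For small $\kappa$ we get $\kappa\le[Z]_r\le5\kappa$.

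On the other hand, $h$ moves $b_p$ by $o(r)$, by (9). Lemma 5, with $K=N$, gives $h=\exp(X)h'$ with $\|X\|_{b_p,r}=o(1)$ and $h'\in H'$. Since $\lim h\in G$, we have $\bar h'\to1$. As $H'$ is conjugate to a fixed compact group, $\bar h'=\exp\bar Y$ for some $Y\in\mathfrak h'$ with $|Y|=o(1)$. Since $Y\cdot b'=0$, (3) and (4) give $\|Y\|_{b_p,r}=o(1)$.

Thus $\bar h=\exp Z'$ with $[Z']_r=o(1)$. For small $\kappa$, both $Z$ and $Z'$ lie in a fixed ball on which $\exp$ is injective. So $Z=Z'$, a contradiction. The claim follows.

Write $\|\cdot\|_q=\|\cdot\|_{b_q,\delta}$. For $X\in T_qM$, let $e_X\in\mathfrak n$ be the $\|\cdot\|_q$-shortest representative of $\omega_X$ modulo $\mathfrak g$. This defines a smooth 1-form. The claim, transported to $q$ using (1), (3), (9) and (10), gives
$$\|e_X\|_q=o(1)|X|.\tag{11}$$
Put $\omega'=\omega-e$ and $D'=d-\omega'$. Then $\omega'$ is $\mathfrak g$-valued. By (4), (9) and (11),
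$$D'b=o(\delta),\qquad \omega'-\Gamma^{\mathfrak g}=o(1).$$

We will use the following consequence.

**(P)** *If $\sigma:M\to\mathcal P$ satisfies $\operatorname{dist}(\sigma,b)=o(\delta)$ and $D'\sigma=o(\delta)$, then $f_\sigma=\operatorname{ct}\circ\sigma$ satisfies $f_\sigma-f=o(\delta)$ and $df_\sigma-df=o(\delta)$.*

Indeed, the properties of $\operatorname{ct}$ give $|f_\sigma-y|_q=o(\delta)$ and $D'f_\sigma,\ D'y=o(\delta)$. Since $|\omega'z|\le C|z|_q$,
$$d(f_\sigma-y)=D'f_\sigma-D'y+\omega'(f_\sigma-y)=o(\delta).$$
Now use (8).

### Step 5. Projection to a $G$-orbit

Apply Lemma 5 to $K=G$, the sequence $b_p$, and $r=\delta$. After rotating the data by $k_0^{-1}$, the stabiliser of $b'$ is a fixed group $H$.

Since $D'$ is a $G$-connection, $b(M)$ lies within $o(\delta)$ of $Gb'$. Let $\sigma:M\to Gb'$ be the nearest-point projection of $b$. Then $\sigma(p)=b'$, and equivariance gives $D'\sigma=o(\delta)$.

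Consider the compact principal $H$-bundle
$$Q=\{(q,g)\in M\times G:\ \sigma(q)=gb'\}.$$
Put $\Psi(q,g)=g$ and $\mu=\Psi^{-1}d\Psi$. If $\hat X\in T_{(q,g)}Q$ lies over $X$, then
$$g^{-1}D'_X\sigma=\big(\mu(\hat X)-\operatorname{Ad}_g^{-1}\omega'_X\big)\cdot b'.$$
By Lemma 5(2), every $X$ has a lift $\hat X$ with
$$\|\mu(\hat X)-\operatorname{Ad}_g^{-1}\omega'_X\|_p=o(1)|X|.\tag{12}$$

The orbit $Gb'$ may have dimension greater than $n$. For example, circles can become dense in a torus. We must therefore pass to a subgroup.

### Step 6. A subgroup of the right dimension

**(a) The tangent planes of $\Psi$.** For $(q,g)\in Q$ we have $\operatorname{dist}(g^{-1}b_q,b_p)=o(\delta)$. Restricting these forms to the summand $\mathfrak g$ of $V$ gives
$$\sup_{|u|\le1}\langle A_u^{\mathfrak g},Y\rangle\le2\sup_{|X|\le1}\langle\operatorname{Ad}_g^{-1}\Gamma_X^{\mathfrak g},Y\rangle+o(1)|Y|.$$
This is an inequality between support functions of convex sets. So for every unit $u\in T_pM$ there is $X\in T_qM$ with $|X|\le2$ and $\operatorname{Ad}_g^{-1}\Gamma^{\mathfrak g}_X=A^{\mathfrak g}_u+o(1)$.

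Apply this to an orthonormal basis, lift by (12), and patch with a partition of unity. We obtain smooth vector fields $\Xi_u$ on $Q$, linear in $u$, with
$$\mu(\Xi_u)=A_u^{\mathfrak g}+o(1)|u|.\tag{13}$$

The point $x_0=\operatorname{ct}(b')$ is bounded and fixed by $H$. Since $|x_0-y(p)|_p=o(\delta)$, (8) gives $A_u^{\mathfrak g}x_0=\theta(u)+o(1)|u|$. Hence
$$|u|\le C|A_u^{\mathfrak g}+Y|\qquad\text{for all }Y\in\mathfrak h.$$
The form $\mu$ maps vertical vectors isomorphically onto $\mathfrak h$. So the $\Xi_u$ and the vertical vectors span $TQ$, and $\Psi$ is an immersion. Moreover, the planes $\mu(T_xQ)$ converge, uniformly in $x\in Q$, to the fixed subspace
$$\mathfrak l=\lim\big(A^{\mathfrak g}(T_pM)+\mathfrak h\big),\qquad\dim\mathfrak l=n+\dim\mathfrak h.$$

For a control $v$ of bounded length, let $\psi_v$ be the final map of the flow of $\Xi_{v(t)}$. As in (2), equation (13) and $A^{\mathfrak c}=o(1)$ give, uniformly on $Q$,
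$$\Psi\circ\psi_v=\Psi\,E_v+o(1).\tag{14}$$

**(b) The subspace $\mathfrak l$ is an ideal.** Fix $X\in\mathfrak l$ and $g=\lim E_v\in\lim\mathcal B$. Consider the vector field on $Q$ whose $\mu$-value is the orthogonal projection of $X$ onto $\mu(TQ)$. An integral curve $x(t)$, $0\le t\le1$, satisfies $\Psi(x(t))=\Psi(x(0))\exp(tX)+o(1)$. By (14), the continuous curve $x_1=\psi_v\circ x$ satisfies
$$\Psi(x_1(0))^{-1}\Psi(x_1(t))=\exp(t\operatorname{Ad}_g^{-1}X)+o(1).\tag{15}$$

Fix $\eta\in(0,\frac12)$. Use exponential coordinates $(Z_1,Z_2)\in\mathfrak l\oplus\mathfrak l^\perp$ on $G$. In a sufficiently small fixed box $\{|Z_1|,|Z_2|<c\}$, the tangent planes of every left translate of $\Psi$ have slope at most $\eta$ over $\mathfrak l$.

Since $Q$ is compact without boundary, radial segments of $\mathfrak l$ can be lifted starting from any preimage of $1$. It follows that the component of the preimage of the box containing that point is an $\eta$-Lipschitz graph over $\{|Z_1|<c\}$.

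For small fixed $t$, the curve in (15) stays in the box up to time $t$, hence on one such graph. So $\operatorname{Ad}_g^{-1}X$ lies in the cone $|Z_2|\le\eta|Z_1|$. Letting $\eta\to0$ gives $\operatorname{Ad}_g^{-1}X\in\mathfrak l$. These $g$ are dense in $G$, so $\mathfrak l$ is an ideal.

**(c) The ideal $\mathfrak l$ contains $[\mathfrak g,\mathfrak g]$.** The universal cover of $G$, with its bi-invariant metric, splits as $\tilde G=L_1\times L_2$, with Lie algebras $\mathfrak l$ and $\mathfrak l^\perp$. Let $Q_0$ be a component of $Q$, with the metric induced by $\Psi$. Lift $\Psi$ to its universal cover:
$$(\Psi_1,\Psi_2):\tilde Q_0\to L_1\times L_2.$$
By (a), $d\Psi_1$ is almost isometric and $d\Psi_2=o(1)$. By completeness, $\Psi_1$ is a covering, hence a diffeomorphism. So the image of $\tilde Q_0$ is the graph of an $o(1)$-Lipschitz map $L_1\to L_2$.

For controls $v,v'$ of bounded length, integrate $A^{\mathfrak g}$ in $\tilde G$ to obtain $\tilde E_v$ and $\tilde E_{v'}$. Their commutator is the endpoint of a control of bounded length. By (13), right multiplication by this commutator sends the graph to within $o(1)$ of itself.

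The commutator lies in the compact group $[\tilde G,\tilde G]$, so its $L_1$-component is bounded. The Lipschitz estimate then forces its $L_2$-component to tend to $1$. By density of $\lim\mathcal B$, all commutators of $G$ act trivially on $\mathfrak l^\perp$. Therefore $\mathfrak l^\perp\subset\mathfrak z$, as required.

**(d) Periods.** The 1-form $\mu^{\mathfrak z}$ is closed. Let $\Sigma\subset\mathfrak z$ be the real span of its periods on $Q_0$. These periods belong to the integral lattice of the torus $G/[G,G]$. Hence
$$\mathfrak g'=[\mathfrak g,\mathfrak g]\oplus\Sigma$$
is the Lie algebra of a closed connected normal subgroup $G'$, which may depend on $i$.

Every loop in the image of $H^0$ in $G/[G,G]$ has a multiple that lifts to a loop in $H^0$. Considering loops in a fibre of $Q$, we get $\mathfrak h\subset\mathfrak g'$.

Write a period as $(\zeta_1,\zeta_2)\in(\mathfrak z\cap\mathfrak l)\oplus\mathfrak l^\perp$. Traversing its loop $j$ times moves $\Psi_1$ by at most $j|\zeta_1|+C$, and moves $\Psi_2$ by $j|\zeta_2|$. Letting $j\to\infty$ in the Lipschitz estimate gives $|\zeta_2|\le|\zeta_1|$. The periods form a group, so this inequality extends to their rational span, and by continuity to $\Sigma$. Thus $\dim\Sigma\le\dim(\mathfrak z\cap\mathfrak l)$, and
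$$\dim\mathfrak g'-\dim\mathfrak h\le\dim\mathfrak l-\dim\mathfrak h=n.\tag{16}$$

### Step 7. Correction to a $G'$-orbit

The $\mathfrak g/\mathfrak g'$-valued form $\mu\bmod\mathfrak g'$ is closed and $H$-invariant, and it vanishes on vertical vectors. It therefore descends to a closed form on $M$. A multiple of every loop in $M$ lifts to a loop in $Q_0$, so this form has no periods. Write it as $d\xi$, where $\xi:M\to\mathfrak g/\mathfrak g'$ and $\xi(p)=0$.

Let $[\,\cdot\,]$ be the quotient norm of $\|\cdot\|_p$ on $\mathfrak n/\mathfrak g'\supset\mathfrak g/\mathfrak g'$. The group $N$ acts trivially on $\mathfrak g/\mathfrak g'$. For a path of bounded length from $p$, the following hold modulo $\mathfrak g'$, up to errors of $[\,\cdot\,]$-norm $o(1)|u|$:
$$d\xi(\lambda u)\approx\omega'_{\lambda u}=\operatorname{Ad}_U^{-1}\omega'_{\lambda u}\approx\operatorname{Ad}_U^{-1}\omega_{\lambda u}\approx A_u .$$
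The first approximation is (12). The second follows from (3), (9) and (11). The last follows from (1) and (10), because $[\mathfrak g,\mathfrak g]\subset\mathfrak g'$.

Put $a_0=\sup_{|u|\le1}[A_u]$. Since $M$ has diameter $1$,
$$\sup[\xi]\le\sup[d\xi]\le(1+o(1))a_0+o(1).$$
Following a maximising constant unit control for time $3$ gives $\sup[\xi]\ge3a_0-o(1)$. Hence $a_0=o(1)$, and
$$[\xi]=o(1),\qquad[d\xi]=o(1).\tag{17}$$

Let $J$ identify $\mathfrak g/\mathfrak g'$ with the $\|\cdot\|_{b',\delta}$-orthogonal complement of $\mathfrak g'$ in $\mathfrak g$. This inner product is $H$-invariant, and $H$ acts trivially on the quotient. So $H$ centralises the image of $J$, and
$$\sigma_0(q)=g\exp(-J\xi(q))\,b',\qquad(q,g)\in Q,$$
is a well-defined smooth map. We have $\sigma_0(p)=b'$, and (17) gives $\operatorname{dist}(\sigma_0,\sigma)=o(\delta)$.

For a unit vector $X$, differentiate along a lift $\hat X$ satisfying (12). Put $k=\exp(-J\xi)$ and $g_1=gk$. Then
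$$g_1^{-1}(\dot g_1-\omega'_Xg_1)=\operatorname{Ad}_k^{-1}\big(\mu(\hat X)-\operatorname{Ad}_g^{-1}\omega'_X\big)+k^{-1}\dot k .$$
By (3), (12) and (17), the right side has $\|\cdot\|_{b',\delta}$-norm $o(1)$. Thus $D'\sigma_0=o(\delta)$.

Also $g_1^{-1}dg_1\equiv d\xi-d\xi=0$ modulo $\mathfrak g'$. So $g_1$ locally stays in one coset of the normal subgroup $G'$. Since $M$ is connected, $\sigma_0(M)\subset G'b'$.

Put $f_0=\operatorname{ct}\circ\sigma_0$. By (P), $f_0-f$ and $df_0-df$ are $o(\delta)$. In particular, $f_0$ is an immersion. Its image lies in the connected orbit $G'x_0$. Since $H$ fixes $x_0$, this orbit has dimension at most $n$, by (16). Therefore $f_0$ is a local diffeomorphism into $G'x_0$. As $M$ is compact, it is a finite covering of this orbit.

This proves the first assertion of Proposition 1, and with it Theorem A. ∎

## 6. The symmetric case

### End of the proof of Proposition 1

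Suppose the system is symmetric. Then $sE_vs=E_{-v}$ and $s\theta_p=-\theta_p$. We follow $s$ through Section 5.

*Step 1.* By (2), applied to $v$ and $-v$, the reflection $z\mapsto f(p)+s(z-f(p))$ preserves $f(M)$ up to Hausdorff distance $o(\delta)$. It therefore moves the Steiner point by $o(\delta)$. So $sf(p)=f(p)+o(\delta)$.

*Step 2.* The involution $s_\infty=\lim s$ normalises $G$. Thus $sw\to w$, and $\rho(sw)=\rho(w)=o(\delta)$. It follows that $sw-w=o(\delta)$, since otherwise $(sw-w)/|sw-w|$ would converge to a $G$-fixed unit vector in $T$.

By Lemma 4, we may keep the system symmetric, with $s$ normalising $G$ exactly. Now $sA^{\mathfrak g}s=-A^{\mathfrak g}$ and $A^{\mathfrak c}=o(1)$. Hence $s_\infty$ inverts the image of $\lim\mathcal B$ in the torus $G/[G,G]$. This image is dense, so $\operatorname{Ad}s_\infty=-1$ on $\mathfrak z$.

*Step 3.* By (8), $sy(p)=y(p)+o(\delta)$ and
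$$A\,sy(p)=-sAy(p)=\theta_p+o(\delta).$$
Hence $|sy(p)-y(p)|_p=o(\delta)$, and so $\operatorname{dist}(sb_p,b_p)=o(\delta)$.

*Step 5.* Nearby homomorphisms from $\mathbb Z/2$ into the normaliser of $G$ are conjugate by elements near $1$, as in the proof of Lemma 5. After rotating the data by elements of $N$ tending to $1$, we may therefore assume $s=s_\infty$.

Apply Lemma 5 to $K=G\cup s_\infty G$ in place of $G$. Its limit group contains $s_\infty$. So, after the rotation by $k_0^{-1}$, the element $s_\infty$ fixes $b'$. Then $Kb'=Gb'$, and Steps 5–7 proceed unchanged, with $H$ the stabiliser of $b'$ in $G$.

Finally, $s_\infty$ fixes $x_0=f_0(p)$. It normalises $G'$, because it acts as $-1$ on $\mathfrak z$. So it preserves the orbit $G'x_0$ and its tangent space at $x_0$. It therefore commutes with the reflection $s_0$ whose $(-1)$-eigenspace is that tangent space.

Since $df_0-\theta=o(\delta)$, we have $s_0\to s_\infty$. Commuting orthogonal involutions that are sufficiently close are equal, so $s_0=s_\infty$. Thus the orbit is invariant under the reflection in its affine normal space at $x_0$, and by homogeneity at every point. ∎

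### Proof of Theorem B

Suppose the theorem fails for some $n$. As in Section 2, we get immersions with $R=1$, $f(p)=0$ and $\nabla\alpha=o(\delta)$ that are not within $\delta$ of a symmetric immersion. Now $m$ may be unbounded.

Take $D=\nabla\oplus\nabla^\perp$, $\Gamma=\omega=d-D$ and $\theta=df$. These data satisfy the conditions for a symmetric system, with operator norms on $\mathfrak{so}(m)$. Estimates (1) and (2) are independent of $m$.

Let $W_0\subset\mathbb R^m$ be spanned by $T_pM$ and the values of $\alpha_p$. Its dimension is at most $n+n(n+1)/2$, so we may assume it is a fixed number $m_0$. The orthogonal projection $\Pi$ onto $W_0$ commutes with $s$ and with every $A_u$. By (1) and (2),
$$U_\gamma\Pi U_\gamma^{-1}-\Pi,\quad(1-\Pi)df,\quad(1-\Pi)f\ =\ o(\delta).\tag{18}$$

We apply Lemma 4 to $w=\Pi$, in the space $W$ of symmetric matrices with the Hilbert–Schmidt norm. In this case its proof is uniform in $m$, for the following reasons.

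- We have $|\Pi|^2=m_0$, and $X\in\mathfrak{so}(m)$ acts on $W$ with norm at most $2|X|_{\rm op}$.
- In Lemma 3 we can take $w'=\Pi$, so Lemma 2 is not needed. The remaining estimates in Lemma 3 do not involve $\dim W$.
- The map $\pi$ is the spectral projection $\frac1{2\pi \mathrm i}\oint_{|\zeta-1|=1/2}(\zeta-\bar w)^{-1}d\zeta$. Its first two derivatives are uniformly bounded near $\Pi$.
- We can take for $k$ the orthogonal polar factor of $\Pi z+(1-\Pi)(1-z)$, whose derivative is uniformly bounded near $z=\Pi$.
- The algebra $\mathfrak n$ consists of the block-diagonal skew matrices. Projection onto it does not increase the operator norm, and $|e|_{\rm op}\le|[e,\Pi]|$ for $e\in\mathfrak n^\perp$.

Also $\bar w(p)=\Pi$, so $k(p)=1$.

After this modification, $\omega$ and $\Gamma$ are block diagonal. Their $W_0$-blocks, together with $\Pi f$ and $\Pi k\theta$, form a symmetric system in $W_0\cong\mathbb R^{m_0}$. Proposition 1 gives a symmetric immersion into $W_0$ that is $o(\delta)$-close to $\Pi f$ in $C^1$. By (18) it is $o(\delta)$-close to $f$. It is also symmetric as an immersion into $\mathbb R^m$. This is a contradiction. ∎
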